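\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Sthm}{Theorem}
\renewcommand{\theSthm}{\Alph{Sthm}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Sharp multiplier theorems on non-doubling manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the Laplace--Beltrami operator on a connected sum $M=M_1\#\cdots\#M_\ell$. Each $M_j$ satisfies Gaussian upper bounds, the doubling condition with exponent $d$, and a lower volume bound with exponent $n>2$. In general $M$ is not doubling. We prove that $m(\sqrt L)$ is of weak type $(1,1)$ whenever
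$$\sup_{t>0}\norm{\eta(\cdot)m(t\cdot)}_{C^\be}<\infty\qquad\text{for some }\ \be>\frac d2+\frac{d-n}{d+n-4}.$$
If the ends satisfy a Plancherel estimate at low frequencies, as products of Euclidean spaces with closed manifolds do, then $\be>d/2$ is enough.

We also prove lower estimates for a pair of perturbed Bessel operators glued at the origin. They show that the additional term is necessary in general, so both thresholds are sharp.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Manifolds with ends}

Let $M_1,\dots,M_\ell$ be complete, connected, non-compact Riemannian manifolds of the same dimension. Denote by $L_j\ge0$ the Laplace--Beltrami operator of $M_j$, by $h^j_t$ its heat kernel, and by $V_j(x,r)$ the volume of a ball. We assume that there are $d\ge n>2$ such that, for all $j$ and all $x,y\in M_j$,
\begin{align}
V_j(x,sr)&\le Cs^dV_j(x,r), && r>0,\ s\ge1,\tag{D}\label{D}\\
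h^j_t(x,y)&\le C\,V_j(x,\sqrt t)^{-1}\exp\big(-\dist(x,y)^2/(Ct)\big), && t>0,\tag{G}\label{G}\\
V_j(x,r)&\ge cr^n, && r\ge1.\tag{V}\label{V}
\end{align}
Conditions \eqref{D} and \eqref{G} hold, with $d=\dim M_j$, for every metric that is bi-Lipschitz equivalent to one of nonnegative Ricci curvature, see \cite{LY,SC}.

Let $M=M_1\#\cdots\#M_\ell$ be a connected sum. This means that $M$ is a complete connected Riemannian manifold with a compact set $K$ such that $M\setminus K$ is a disjoint union of open sets $E_1,\dots,E_\ell$, the ends. Each $E_j$ is identified with the complement of a nonempty compact subset of $M_j$, by an isometry that extends to a neighbourhood of $\overline{E_j}$. Nothing is assumed about the geometry of $K$. We write $L$ for the Laplace--Beltrami operator of $M$.

The standard example, studied by Grigor'yan and Saloff-Coste \cite{GSC}, is
\begin{equation}\label{standard}
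M_j=\RR^{n_j}\times Z_j,\qquad n_j\ge3,\quad Z_j\text{ a closed manifold}.
\end{equation}
Here $d=\dim M$ and $n=\min n_j$. Unless all $n_j$ are equal, $M$ is not doubling and its heat kernel has no bound of the form \eqref{G}.

\subsection{Multiplier theorems for $L$}

Fix $\eta\in C_c^\infty(1/2,2)$ with $\sum_{k\in\mathbb Z}\eta(2^k\la)=1$ for $\la>0$. For a function $m$ on $(0,\infty)$ and $\be>0$ set
$$\norm m_{(\be)}=\sup_{t>0}\norm{\eta(\cdot)m(t\cdot)}_{C^\be(\RR)}.$$
Finiteness of this norm is the H\"ormander condition. All our inequalities for $\be$ are strict, so the H\"older space $C^\be$ can be replaced by $W^{\infty,\be}$, and $m(\sqrt L)$ by $m(L)$.

On a single manifold satisfying \eqref{D} and \eqref{G}, Duong, Ouhabaz and Sikora \cite{DOS} proved that the H\"ormander condition with $\be>d/2$ implies weak type $(1,1)$. Asymptotically conic manifolds, whose ends all have the same dimension, are treated in \cite{GHS}. On non-doubling manifolds with ends, the maximal function was studied in \cite{DLS} and the Riesz transform in \cite{Ca,HS}. Bui, Duong, Li and Wick \cite{BDLW} proved weak type $(1,1)$ for multipliers of Laplace transform type. Such multipliers are holomorphic in a sector, as are those covered by the general semigroup theory \cite{CD}. Recently Chen, He, Sikora and Yan \cite[Cor.~7.1]{CHSY} obtained a H\"ormander-type estimate for compactly supported multipliers of a model operator with two dimension parameters. They expect estimates of that form to hold on manifolds with ends. We know of no earlier theorem under a scale-invariant condition of finite smoothness, even for \eqref{standard} with different $n_j$.

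Our first result is such a theorem. Put
$$\be_*=\frac d2+\frac{d-n}{d+n-4}.$$

\begin{Sthm}\label{A}
Assume \eqref{D}, \eqref{G} and \eqref{V}.
\begin{enumerate}
\item If $\be>\be_*$, then $\|m(\sqrt L)\|_{L^1\to L^{1,\infty}}\le C\norm m_{(\be)}$.
\item If $1<p<\infty$ and $\be>2\be_*|1/p-1/2|$, then $\|m(\sqrt L)\|_{L^p\to L^p}\le C\norm m_{(\be)}$.
\end{enumerate}
\end{Sthm}

To remove the second term in $\be_*$ we start from the paper of Kania and Preisner \cite{KP}. They derive the sharp theorem for Bessel operators from the Plancherel estimate of \cite{DOS}, required only for multipliers supported in one dyadic interval. We use this dyadic estimate for a different purpose, namely to bound the part of a wave that passes through $K$. It is needed only at low frequencies and on bounded sets. We say that the ends satisfy \eqref{P2} if there is $R_0\in(0,1]$ such that the integral kernels obey
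\begin{equation}\tag{$P_2$}\label{P2}
\int_{M_j}\big|K_{m(\sqrt{L_j})}(x,y)\big|^2dx\le C_Y\,V_j(y,1/R)^{-1}\norm{m(R\cdot)}_{L^2(\RR)}^2
\end{equation}
for every $j$, every bounded $Y\subset M_j$, $y\in Y$, $R\le R_0$, and $\supp m\subset[R/2,2R]$.

\begin{Sthm}\label{B}
Assume \eqref{D}, \eqref{G}, \eqref{V} and \eqref{P2}. Then Theorem \ref{A} holds with $d/2$ in place of $\be_*$.
\end{Sthm}

\begin{Cor}\label{cor}
For the manifolds \eqref{standard}, the estimates of Theorem \ref{A} hold for $\be>\frac12\dim M$ and for $\be>|1/p-1/2|\dim M$, respectively. Neither threshold can be lowered.
\end{Cor}

Indeed, below the first positive eigenvalue of $Z_j$ the left side of \eqref{P2} equals $c\int|m(\la)|^2\la^{n_j-1}d\la$, so Theorem \ref{B} applies. The condition $\be\ge|1/p-1/2|\dim M$ is necessary for the $L^p$ estimate on every Riemannian manifold \cite[Thm.~1.1]{MMN}. By interpolation, $\be\ge\frac12\dim M$ is then necessary for the weak type estimate.

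\subsection{Lower estimates}

Each $M_j$ alone needs only $d/2$ derivatives, so one may suspect that $\be_*$ is an artefact of the proof. It is not.

\begin{Sthm}\label{C}
Let $d\ge3$ be an integer and $2<n<d$. There is a $d$-dimensional connected sum $M_1\#M_2$ satisfying \eqref{D}, \eqref{G} and \eqref{V} on which estimate {\rm(1)} of Theorem \ref{A} fails for every $\be<\be_*$, and estimate {\rm(2)} fails for every $\be<2\be_*|1/p-1/2|$.
\end{Sthm}

For instance, if $d=4$ and $n=3$, the threshold is $2$ for $\RR^4\#(\RR^3\times S^1)$ and $7/3$ for the general class.

The exponent has the following origin. Consider a wave of small frequency $R$ during $\tau$ periods. The proportion of its amplitude that passes from an end of dimension $n$ to an end of dimension $d$ is at most about $\tau R^{(d+n-4)/2}$, and the passage multiplies the $L^1$ norm by $R^{-(d-n)/2}$. If both ends resonate, the transfer is complete at $\tau=R^{-(d+n-4)/2}$. The loss is then $\tau^{\be_*-d/2}$. Condition \eqref{P2} rules out such resonances. As in \cite{KP}, the lower estimate is obtained on a one-dimensional Bessel model.

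We do not treat the endpoint values of $\be$, ends with $n\le2$, or $L^2$-based Sobolev conditions on $m$.

\subsection{Organization of the paper and notation}

Theorem \ref{A} is proved in Section \ref{s2}, and Theorems \ref{B} and \ref{C} in Section \ref{s3}. The Appendix contains on-diagonal estimates on $M$. Multipliers are extended to even functions with $m(0)=0$. We write $\norm\cdot_{p\to q}$ for the $L^p\to L^q$ norm, $\norm\cdot_\HS$ for the Hilbert--Schmidt norm, and $V(y,r)$ for the volume of a ball in $M$. Constants implicit in $\lesssim$ and $\simeq$ do not depend on $m$, $R$ or summation indices.

\section{Multiplier theorem on connected sums}\label{s2}

\subsection{Background}

Let $M_0$ be a closed connected manifold that contains an isometric copy of $\{x\in M:\dist(x,K)\le4\}$. Since \eqref{D} forces $d\ge\dim M$, the manifold $M_0$ also satisfies \eqref{D} and \eqref{G}.

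\begin{Thm}[{\cite[Thm.~3.1, Lem.~4.3, Lem.~4.4]{DOS}}]\label{DOS}
Let $0\le j\le\ell$ and $\be>d/2$. Then $\|m(\sqrt{L_j})\|_{L^1\to L^{1,\infty}}\lesssim\norm m_{(\be)}$. If $m$ vanishes on $(0,\infty)\setminus[R/2,2R]$ for some $R>0$, then also $\|m(\sqrt{L_j})\|_{1\to1}\lesssim\norm m_{(\be)}$.
\end{Thm}

Let $\sigma^j_y$ be the spectral measure of $\sqrt{L_j}$ at the point $y$, so that
$$\big\|K_{\phi(\sqrt{L_j})}(\cdot,y)\big\|_2^2=\int|\phi|^2d\sigma_y^j,\qquad
\big\|\phi(\sqrt{L_j})\one_Y\big\|_\HS^2=\int_Y\int|\phi|^2d\sigma^j_y\,dy.$$
Define $\sigma_y$ for $L$ in the same way. By \eqref{G} we have $\sigma_y^j([0,R])\lesssim V_j(y,1/R)^{-1}$. Summing over dyadic intervals and using \eqref{D},
\begin{equation}\label{diag}
\int(1+\la/R)^{-d-1}d\sigma^j_y(\la)\lesssim V_j(y,1/R)^{-1},\qquad R>0.
\end{equation}

We use finite propagation speed as in \cite{CGT}. If $\phi$ is even and $\supp\widehat\phi\subset[-r,r]$, then $\phi(\sqrt L)f$ is supported in the closed $r$-neighbourhood of $\supp f$ and depends only on the metric near that set. Put $Y_0=\{\dist(\cdot,K)\le2\}$ and $Y_j=E_j\setminus Y_0$. Then
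\begin{equation}\label{local}
\phi(\sqrt L)f=\phi(\sqrt{L_j})f\qquad\text{if }\supp\widehat\phi\subset[-1,1]\text{ and }f=0\text{ outside }Y_j.
\end{equation}
Fix an even Schwartz function $\psi_0$ with $\supp\widehat\psi_0\subset[-1,1]$ and $\widehat\psi_0=1$ near $0$. For $k\ge1$ let $\psi_k=2^k\psi_0(2^k\cdot)-2^{k-1}\psi_0(2^{k-1}\cdot)$. For $g\in C^\be$ we have $g=\sum_{k\ge0}g*\psi_k$ and $\norm{g*\psi_k}_\infty\lesssim2^{-k\be}\norm g_{C^\be}$.

For $1\le j\le\ell$ choose $\chi_j\in C^\infty(M)$ with $0\le\chi_j\le1$, supported in $E_j$ and equal to $1$ on $E_j$ outside a bounded set. Put $\chi_0=1-\sum_{j\ge1}\chi_j$. Fix a bounded connected smooth domain $U\supset\supp\chi_0$, and let $U_j=U\cap E_j$. The next lemma is essentially known, compare \cite{GSC}. It is proved in the Appendix.

\begin{Lem}\label{global}
Assume \eqref{D}, \eqref{G} and \eqref{V}. Then:
\begin{enumerate}
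\item[(a)] $\sigma_y([0,R])\lesssim R^d/V(y,1)$ and $V(y,R)\lesssim R^dV(y,1)$ for $y\in M$, $R\ge1$;
\item[(b)] $\norm f_{L^2(U)}\lesssim\norm{\nabla f}_2$ for $f\in H^1(M)$;
\item[(c)] $\|e^{-tL}\|_{1\to2}\lesssim t^{-n/4}$ for $t\ge1/4$.
\end{enumerate}
\end{Lem}

\subsection{Key estimates}\label{key}

We compare $L$ with $L_j$ by means of cut-off functions, in the spirit of the parametrices in \cite{Ca,HS}. Fix $j\ge1$ and write $A=L_j$. Let $J:L^2(M)\to L^2(M_j)$ be multiplication by $\chi_j$, and let $T=T_j=AJ-JL$. Thus $T$ is the first order operator $[L,\chi_j]$, whose coefficients are compactly supported in $U_j$. By the Caccioppoli inequality,
\begin{equation}\label{cacc}
\norm{Tf}_1\lesssim\norm{Tf}_2\lesssim\norm f_{L^2(U_j)}+\norm{Lf}_{L^2(U_j)}.
\end{equation}
Together with Lemma \ref{global}(c) and its dual this gives
\begin{equation}\label{Theat}
\|Te^{-tL}\|_{2\to2}\lesssim t^{-n/4}\quad(t\ge1/2),\qquad
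\|Te^{-tL}\|_{1\to2}\lesssim t^{-n/2}\quad(t\ge1).
\end{equation}
Since $n>2$, the operator
$$W=Je^{-L}+\int_1^\infty Te^{-uL}\,du$$
is bounded from $L^1(M)$ to $L^1(M_j)\cap L^2(M_j)$.

\begin{Prop}\label{main}
Let $\be>\be_*$. There is $\delta>0$ with the following property. If $0<R\le1$, the even function $m$ is supported in $\{R/2\le|\la|\le2R\}$, and $\norm{m(R\cdot)}_{C^\be}\le1$, then
\begin{equation}\label{mainest}
\big\|Jm(\sqrt L)e^{-L}-m(\sqrt A)W\big\|_{1\to1}\lesssim R^\delta .
\end{equation}
\end{Prop}

For a bounded function $g$ put $\DD(g)=Jg(\sqrt L)-g(\sqrt A)J$. Then
\begin{equation}\label{leib}
\DD(g_1g_2)=\DD(g_1)g_2(\sqrt L)+g_1(\sqrt A)\DD(g_2).
\end{equation}
The function $J\cos(t\sqrt L)f-\cos(t\sqrt A)Jf$ solves the wave equation on $M_j$ with zero data and a source supported in $U_j$. Hence, if $g$ is even and $\supp\widehat g\subset[-r,r]$, then $\DD(g)f$ is supported in the closed $r$-neighbourhood of $U_j$ for every $f$.

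We shall need the Hilbert--Schmidt bound for double operator integrals \cite{BS}.

\begin{Lem}\label{doi}
Let $g$ be an even Schwartz function and $\Gamma(a,b)=\frac{g(b)-g(a)}{a^2-b^2}$. Let $\phi_1$ and $(1+\la^2)\phi_2$ be bounded, and let $\phi_i$ vanish outside $\Lambda_i\subset[0,\infty)$. Then
$$\big\|\phi_1(\sqrt A)\DD(g)\phi_2(\sqrt L)\big\|_\HS\le\sup_{\Lambda_1\times\Lambda_2}|\Gamma|\cdot\big\|\phi_1(\sqrt A)\one_{U_j}\big\|_\HS\,\big\|T\phi_2(\sqrt L)\big\|_{2\to2}.$$
\end{Lem}

\begin{proof}
The operator $S=\phi_1(\sqrt A)T\phi_2(\sqrt L)$ has Hilbert--Schmidt norm at most the product of the last two factors, which we may assume finite. Write $g(\la)=G(\la^2)$ with $G$ a Schwartz function. Apply Fourier inversion to $G$ and use
$$Je^{itL}-e^{itA}J=-i\int_0^te^{i(t-u)A}Te^{iuL}\,du.$$
We find that the operator on the left of the lemma equals $\Gamma(\mathcal A,\mathcal L)S$. Here $\mathcal A$ is left multiplication by $\sqrt A$ and $\mathcal L$ is right multiplication by $\sqrt L$. These are commuting self-adjoint operators on the Hilbert--Schmidt class, and the joint spectral measure of $S$ is carried by $\Lambda_1\times\Lambda_2$.
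\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Put $t=R^{-2}$, $\gamma(\la)=e^{-t\la^2}$ and $g=m/\gamma^2$. Then $\norm{g(R\cdot)}_{C^\be}\lesssim1$. By Duhamel's formula and \eqref{leib},
\begin{gather*}
\DD(\gamma)=\int_0^te^{-(t-u)A}Te^{-uL}\,du,\\
\DD(m)=\DD(\gamma)(g\gamma)(\sqrt L)+\gamma(\sqrt A)\DD(g)\gamma(\sqrt L)+(\gamma g)(\sqrt A)\DD(\gamma)=:X_1+X_2+X_3.
\end{gather*}
The operator in \eqref{mainest} is $X_1e^{-L}+X_2e^{-L}+X_3'$, where
$$X_3'=X_3e^{-L}-m(\sqrt A)\int_0^\infty Te^{-(u+1)L}\,du.$$
Recall that the heat semigroups are contractions on $L^1$.

\emph{The terms $X_1$ and $X_3'$.} By \eqref{Theat} and Lemma \ref{global}(c),
$$\norm{X_1}_{1\to1}\lesssim t\,\|Te^{-tL/2}\|_{2\to2}\norm g_\infty\|e^{-tL/2}\|_{1\to2}\lesssim R^{n-2}.$$
Next,
$$X_3'=\int_0^tm(\sqrt A)(e^{uA}-1)\,Te^{-(u+1)L}du-\int_t^\infty m(\sqrt A)\,Te^{-(u+1)L}du.$$
For $u\le t$, Theorem \ref{DOS} gives $\|m(\sqrt A)(e^{uA}-1)\|_{1\to1}\lesssim uR^2$. Therefore
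$$\norm{X_3'}_{1\to1}\lesssim\int_0^\infty\min(uR^2,1)(1+u)^{-n/2}du\lesssim R^\delta,\qquad0<\delta<\min(2,n-2).$$
So far only $\be>d/2$ has been used.

\emph{The term $X_2$.} For $k,i\ge0$ let
$$g_k(\la)=(g(R\cdot)*\psi_k)(\la/R),\qquad\gamma_i(\la)=(\gamma(R\cdot)*\psi_i)(\la/R),$$
and write $\tau=2^k$. We have $\norm{g_k}_\infty\lesssim\tau^{-\be}$ and $\norm{g_k'}_\infty\lesssim\tau^{1-\be}/R$. Outside $\{R/3\le|\la|\le3R\}$, that is, away from $\supp g$, we have $R|g_k'|+R^2|g_k''|\lesssim\tau^{-\be}$. Since $g_k'(0)=0$, it follows that $|g_k'(\la)|\lesssim\tau^{-\be}R^{-2}|\la|$ there. Let $\Lambda=[R/4,4R]$. The function $\Gamma_k$ associated with $g_k$ in Lemma \ref{doi} thus satisfies
\begin{equation}\label{Gamma}
|\Gamma_k(a,b)|\lesssim R^{-2}\tau^{-\be}\times
\begin{cases}\tau\,(1+\tau|a-b|/R)^{-1},&(a,b)\in\Lambda^2,\\1,&(a,b)\notin\Lambda^2.\end{cases}
\end{equation}
For the second line, note that either $|a^2-b^2|\gtrsim R^2$, or $a$ and $b$ lie on the same side of $[R/3,3R]$.

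Fix $o\in U_j$ and put $v=V_j(o,1/R)$, so that $v\lesssim R^{-d}$. We have $|\gamma_i(\la)|\lesssim2^{-id}(1+|\la|/R)^{-d}$, and hence $\|\gamma_i(\sqrt A)\one_{U_j}\|_\HS\lesssim2^{-id}v^{-1/2}$ by \eqref{diag}. Define
$$S_{k,i}=\gamma_i(\sqrt A)\DD(g_k)e^{-tL/2},\qquad\text{so that}\qquad X_2=\sum_{k,i}S_{k,i}\,e^{-tL/2}.$$
All functions in the range of $S_{k,i}$ are supported in the ball with centre $o$ and radius $C2^{k+i}/R$. Its volume is $O(2^{(k+i)d}v)$. By the Cauchy--Schwarz inequality and Lemma \ref{global}(c),
\begin{equation}\label{X2}
\norm{X_2}_{1\to1}\lesssim\sum_{k,i}2^{(k+i)d/2}v^{1/2}R^{n/2}\norm{S_{k,i}}_{2\to2}.
\end{equation}
The spectral theorem gives the first of the following bounds. The second comes from Lemma \ref{doi}, \eqref{Gamma} and \eqref{Theat}:
\begin{equation}\label{two}
\norm{S_{k,i}}_{2\to2}\lesssim2^{-id}\tau^{-\be},\qquad
\norm{S_{k,i}}_{2\to2}\lesssim2^{-id}\tau^{1-\be}v^{-1/2}R^{n/2-2}.
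\end{equation}
Consequently, for every $\theta\in[0,1]$,
\begin{align*}
\norm{X_2}_{1\to1}&\lesssim\sum_k\tau^{d/2-\be}\min\big(R^{-(d-n)/2},\ \tau R^{n-2}\big)\\
&\le R^{\theta(n-2)-(1-\theta)(d-n)/2}\sum_k\tau^{d/2+\theta-\be}.
\end{align*}
Choose $\theta$ with $\frac{d-n}{d+n-4}<\theta<\min(1,\be-d/2)$. Then the series converges and the exponent of $R$ is positive.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{pfA}

Let $\be>\be_*$, $\norm m_{(\be)}=1$ and $f\in L^1\cap L^2$. With $R$ running over the powers of $2$, write
$$m=m_{hi}+e^{-\la^2}m_{lo},\qquad m_{lo}=\sum_{R\le1}m_R,\qquad m_R(\la)=e^{\la^2}\eta(|\la|/R)m(\la).$$

\emph{Low frequencies.} Lemma \ref{global}(c) gives
$$\|\chi_0m_R(\sqrt L)\|_{1\to1}\lesssim\|m_R(\sqrt L)\|_{1\to\infty}\lesssim R^n,$$
which is summable. For $j\ge1$ we sum \eqref{mainest} over $R$ and obtain
$$\chi_jm_{lo}(\sqrt L)e^{-L}f=m_{lo}(\sqrt{L_j})Wf+f_j,\qquad\norm{f_j}_1\lesssim\norm f_1.$$
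Since $\norm{Wf}_1\lesssim\norm f_1$, Theorem \ref{DOS} bounds the $L^{1,\infty}$ norm of the first term. As $\sum_{j=0}^\ell\chi_j=1$, the operator $m_{lo}(\sqrt L)e^{-L}$ is of weak type $(1,1)$.

\emph{High frequencies.} The function $m_{hi}$ vanishes on $[-1,1]$. For $k\ge1$ put $H_k=m_{hi}*\psi_k$. All moments of $\psi_k$ vanish, so Taylor's formula gives $|H_k(\la)|\lesssim2^{-k\be}(1+|\la|)^{-\be}$. By finite propagation speed and Lemma \ref{global}(a),
$$\big\|K_{H_k(\sqrt L)}(\cdot,y)\big\|_1\le V(y,2^{k+1})^{1/2}\Big(\int|H_k|^2d\sigma_y\Big)^{1/2}\lesssim2^{-k(\be-d/2)}.$$
Hence $H=\sum_{k\ge1}H_k$ defines a bounded operator on $L^1(M)$. By the same argument it does so on each $L^1(M_j)$, $0\le j\le\ell$. Theorem \ref{DOS} now shows that $m_{hi}*\psi_0=m_{hi}-H$ is a weak type $(1,1)$ multiplier on each $M_j$. Writing $f=\sum_j\one_{Y_j}f$ and using \eqref{local}, we get the same on $M$. This proves (1).

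\emph{The $L^p$ estimate.} Now let $1<p<2$, $\be>2\be_*(1/p-1/2)$ and $\norm m_{(\be)}=1$. Take $\tilde\eta\in C_c^\infty(1/4,4)$ equal to $1$ on $\supp\eta$, and put
$$m^{(k)}(\la)=\sum_R\tilde\eta(\la/R)\,\big((\eta\,m(R\cdot))*\psi_k\big)(\la/R),\qquad\la>0.$$
Then $m=\sum_km^{(k)}$, $\|m^{(k)}\|_\infty\lesssim2^{-k\be}$ and $\|m^{(k)}\|_{(\be_0)}\lesssim2^{k(\be_0-\be)}$. For $\be_0>\be_*$, Marcinkiewicz interpolation between (1) and $L^2$ gives
$$\|m^{(k)}(\sqrt L)\|_{p\to p}\lesssim2^{k(\be_0(2/p-1)-\be)}.$$
This is summable when $\be_0$ is close to $\be_*$. The case $p>2$ follows by duality, and $p=2$ is trivial. \qed

\section{Plancherel estimate and Bessel-type ends}\label{s3}

\subsection{$(P_2)$ near the central part}

We first transfer \eqref{P2} from the manifolds $M_j$ to $M$, down to intervals of polynomially small length.

\begin{Lem}\label{plan}
Assume \eqref{D}, \eqref{G}, \eqref{V}, \eqref{P2}, and let $N\ge n+1$. There are $C_N,R_N>0$ such that, for $R\le R_N$ and every interval $I\subset[R/4,4R]$ with $|I|\ge R^N$,
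$$\big\|\one_U\one_I(\sqrt L)\big\|_{2\to2}^2\le C_NR^{n-1}|I|.$$
\end{Lem}

\begin{proof}
Constants may depend on $N$, and we assume $8R\le R_0$. By covering, it suffices to consider $I=[a,a+h]$ with $a\in[R/4,4R]$ and $h=R^N$. Put
$$z=a^2+iRh,\qquad r(\la)=\frac1{\la^2-z}-\frac1{\la^2+R^2}.$$
By \eqref{P2} and \eqref{V}, we have $d\sigma^j_y\lesssim\la^{n-1}d\la$ on $[0,R_0]$ for $y\in U_j$.

Let $g_j\in L^2(U_j)$. For $\la\le8R$ we have $|\la^2-z|\gtrsim R(|\la-a|+h)$. For $\la>8R$ we have $|\la^2-z|^{-2}\lesssim R^{-4}\le R^{n-3}/h$. Hence
\begin{equation}\label{res1}
\big\|(L_j-z)^{-1}g_j\big\|_2^2\lesssim R^{n-3}h^{-1}\norm{g_j}_2^2.
\end{equation}
Fix $0<\delta<\min(2,n-2)$. Since $|r(\la)|\lesssim R^2|\la^2-z|^{-1}(\la^2+R^2)^{-1}$,
$$\int_0^{R_0}|r(\la)|\la^{n-1}d\la\lesssim R^{n-2}\log\frac Rh+R^2\int_{8R}^{R_0}\la^{n-5}d\la\lesssim R^\delta.$$
Also $(1+\la^2)|r(\la)|\lesssim R^2$ for $\la>R_0$. We apply $\|\one_Y\phi(\sqrt{L_j})\one_Y\|_{2\to2}\le\int_Y\int|\phi|\,d\sigma_y^j\,dy$ on $[0,R_0]$ and the spectral theorem on $(R_0,\infty)$. For $v_j=r(\sqrt{L_j})g_j$ this gives
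\begin{equation}\label{res2}
\norm{v_j}_{L^2(U_j)}+\norm{L_jv_j}_{L^2(U_j)}\lesssim R^\delta\norm{g_j}_2.
\end{equation}

Now let $g\in L^2(U)$ with $\norm g_2=1$. Put $u=(L-z)^{-1}g$ and $Q=\norm u_{L^2(U)}$. Then $\chi_ju=(L_j-z)^{-1}g_j$, where $g_j=\chi_jg+T_ju\in L^2(U_j)$. By \eqref{cacc}, $\norm{g_j}_2\lesssim1+Q$. With $v_j$ as above we have $(L_j+R^2)v_j=(z+R^2)\chi_ju$. Therefore $\tilde u=u-\sum_{j\ge1}\chi_jv_j$ satisfies
$$(L+R^2)\tilde u=g+(z+R^2)\Big(1-\sum_{j\ge1}\chi_j^2\Big)u-\sum_{j\ge1}[L,\chi_j]v_j.$$
The right side vanishes outside $U$. By \eqref{cacc} and \eqref{res2}, its $L^2$ norm is $O(1+R^\delta Q)$. Lemma \ref{global}(b) gives
$$\norm{\tilde u}_{L^2(U)}^2\lesssim\langle(L+R^2)\tilde u,\tilde u\rangle\lesssim(1+R^\delta Q)\norm{\tilde u}_{L^2(U)}.$$
Using \eqref{res2} again we get $Q\lesssim1+R^\delta Q$, so $Q\lesssim1$ for small $R$. Then \eqref{res1} yields $\norm u_2^2\lesssim R^{n-3}/h$. Finally, $|\la^2-z|\lesssim Rh$ on $I$, so
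$$\|\one_I(\sqrt L)g\|_2^2\lesssim R^2h^2\norm u_2^2\lesssim R^{n-1}h.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apart from Proposition \ref{main}, Subsection \ref{pfA} used only $\be>d/2$. In that proposition only the estimate of $X_2$ needed more. We improve it for $\be>d/2$, keeping the notation of Subsection \ref{key}.

Choose $N\ge n+1$ with $(N-2)(\be-d/2)\ge1+(d-n)/2$. Insert the first bound of \eqref{two} in \eqref{X2}. It shows that $\norm{X_2}_{1\to1}\lesssim R^{-(d-n)/2}$, which suffices for $R$ bounded below. It also shows that the terms with $\tau>R^{2-N}$ contribute $O(R)$.

So let $R$ be small and $\tau\le R^{2-N}$. By Lemma \ref{doi} and the second line of \eqref{Gamma},
$$\big\|S_{k,i}-\one_\Lambda(\sqrt A)S_{k,i}\one_\Lambda(\sqrt L)\big\|_{2\to2}\lesssim\kappa:=2^{-id}\tau^{-\be}v^{-1/2}R^{n/2-2}.$$
Divide $\Lambda$ into $\tau$ consecutive intervals $I_1,\dots,I_\tau$ of equal length, which is comparable to $R/\tau$ and at least $R^N$. By \eqref{P2}, and by Lemma \ref{plan} with \eqref{cacc},
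$$\big\|\one_{I_r}(\sqrt A)\one_{U_j}\big\|_\HS^2\lesssim\frac1{\tau v},\qquad\big\|T\one_{I_s}(\sqrt L)\big\|_{2\to2}^2\lesssim\frac{R^n}\tau.$$
These two factors cancel the factor $\tau$ in the first line of \eqref{Gamma}. Thus Lemma \ref{doi} gives
$$\big\|\one_{I_r}(\sqrt A)S_{k,i}\one_{I_s}(\sqrt L)\big\|_{2\to2}\lesssim\frac\kappa{1+|r-s|}.$$
By Schur's test, $\norm{S_{k,i}}_{2\to2}\lesssim(k+1)\kappa$. The contribution of these terms to \eqref{X2} is at most a constant times $R^{n-2}\sum_k(k+1)2^{k(d/2-\be)}\lesssim R^{n-2}$.
\end{proof}

\subsection{Two glued Bessel operators}

Let $d\ge3$ be an integer and $2<n<d$. Fix a smooth positive function $w_0$ on $\RR$ with
$$w_0(x)=x^{d-1}\quad(x\ge1),\qquad w_0(x)=|x|^{n-1}\quad(x\le-1).$$
Put $C_0=4(1+\pi)^{d-1}$, and call a smooth function $w$ \emph{admissible} if $C_0^{-1}\le w/w_0\le C_0$. For such $w$ let $M=\RR\times S^{d-1}$, with the metric $dx^2+w(x)^{2/(d-1)}d\theta^2$. On functions of $x$ the volume element is a constant times $w\,dx$, and
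$$Lf=-w^{-1}(wf')'.$$

This $M$ is a connected sum $M_1\#M_2$. The manifold $M_1$ is bi-Lipschitz equivalent to $\RR^d$. The manifold $M_2$ is bi-Lipschitz equivalent to $\RR^d$ with a metric $dr^2+\varphi(r)^2d\theta^2$, where $\varphi$ is concave, $\varphi(r)=r$ near $0$, and $\varphi(r)\simeq r^{(n-1)/(d-1)}$ for large $r$. The last metric has nonnegative curvature, so \eqref{D} and \eqref{G} hold. A ball of radius $r\ge1$ in $M_2$ whose centre is at distance $r_0\ge r$ from the pole has volume $\gtrsim r\min(r,\varphi(r_0))^{d-1}\gtrsim r^n$. For $r_0<r$ the volume is $\simeq r^n$. So \eqref{V} holds too.

We write $X\lessapprox Y$ if $X\le C(\log1/R)^CY$, where $C$ depends only on $d$, $n$ and $w_0$.

\begin{Lem}\label{step}
There is $c\in(0,1)$ with the following property. Let $w$ be admissible and equal to $w_0$ outside a compact set. Let $R$ be sufficiently small and $\tau=R^{-(d+n-4)/2}$. Then $w$ can be changed on a compact subset of $\{|x|>c/R\}$, remaining admissible, so that there are $0\ne v\in C_c^\infty(\RR)$ and $z=R^2+i\epsilon$ with $R^2/\tau\lessapprox\epsilon\le R^2$ and
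\begin{equation}\label{quasi}
R^{-2}\tau^{1+2\be_*(1/2-1/p)}\norm{(L-z)v}_{L^p(w)}\lessapprox\norm v_{L^p(w)},\qquad p\ge2.
\end{equation}
\end{Lem}

The proof places a quarter-wave (Bragg) mirror in each end. Oscillating coefficients are used to confine waves in a similar way in \cite{CZ}, and Step 3 is modelled on \cite{JL}.

\begin{proof}
Put $\rho=c/R$, and take $R$ so small that $\rho\ge2$ and $w=w_0$ for $|x|\ge\rho$. For a function $f$ let $e_f=w(|f|^2+R^{-2}|f'|^2)$.

On each half-line $\pm x\ge\rho$ the equation $Lf=R^2f$ is Bessel's equation. After the substitution $s=R|x|$, $y=w_0^{1/2}f$, it reads $y''+(1-Cs^{-2})y=0$ with a real constant $C$. By Gronwall's inequality, $e_f$ has comparable values at any two points of the half-line. By Sturm comparison, every real solution has a critical point with $1/R\le|x|\lesssim1/R$ on each half-line.

\emph{Step 1: the central interval.} Let $u_1,u_2$ solve $Lu=R^2u$ with
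$$u_1(\rho)=0,\quad(wu_1')(\rho)=-1,\qquad u_2(-\rho)=0,\quad(wu_2')(-\rho)=1.$$
Put $h(x)=\int_x^\rho w^{-1}$. On $[-\rho,\rho]$ we have $h\simeq1$ for $x\le0$, and $h\lesssim(1+x)^{2-d}$ for $x\ge0$. Moreover,
$$u_1=h-R^2\mathcal Ku_1,\qquad\text{where}\quad\mathcal Kf(x)=\int_x^\rho\frac1{w(y)}\Big(\int_y^\rho fw\Big)dy.$$
Since $\int_y^\rho hw\lesssim\rho^2+\max(-y,0)^n$, we get $\mathcal Kh\lesssim\rho^2h$. The constant depends only on $w_0$ and $C_0$. We fix $c$ so that $R^2\mathcal Kh\le h/3$. Then $h/2\le u_1\le3h/2$, and $|(wu_1')(-\rho)|\lesssim R^{2-n}$.

The same argument, with the two sides interchanged, gives $u_2(x)\simeq\int_{-\rho}^xw^{-1}$ after decreasing $c$ if necessary. Therefore the Wronskian $\omega=w(u_1u_2'-u_1'u_2)$ equals $u_1(-\rho)\simeq1$, and
\begin{gather*}
e_{u_1}(-\rho)\simeq R^{1-n},\quad e_{u_1}(\rho)\simeq R^{d-3},\quad e_{u_2}(-\rho)\simeq R^{n-3},\quad e_{u_2}(\rho)\simeq R^{1-d},\\
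\int_{-\rho}^\rho u_1^2w\lesssim R^{-n},\qquad\int_{-\rho}^\rho u_2^2w\lesssim R^{-d}.
\end{gather*}
Choose $x_-<0<x_+$ with $1/R\le|x_\pm|\lesssim1/R$ and $u_1'(x_-)=u_2'(x_+)=0$.

\emph{Step 2: the mirrors.} Let $x_i=x_++i\pi/R$, and choose $k_+$ with $4^{k_+}\simeq\tau$. For $0\le i<k_+$ redefine $w$ on the cell $(x_i,x_{i+1})$ as $w_0(x_i)$ on its first half and $2w_0(x_i)$ on its second half. We allow jumps for the moment, and require solutions to have $f$ and $wf'$ continuous.

Across a half-cell on which $w$ equals a constant $\mu$, the pair $(f,q)=(f,wf'/R)$ is mapped to $(q/\mu,-\mu f)$. Across a whole cell it is thus mapped to $(-f/2,-2q)$. Also $w_0(x_i)/w_0(x_+)\lessapprox1$. Hence on the $i$-th cell $e_f\lessapprox4^ie_f(x_+)$ for every solution, and $e_f\lessapprox4^{-i}e_f(x_+)$ if $f'(x_+)=0$.

Make the same construction to the left of $x_-$, counting cells outwards, with $k_-$ cells where $2^{-k_-}\simeq(R/\tau)^d$. Let $x_*$ be the left endpoint of this mirror. The solutions $u_1,u_2$ do not change on $[x_-,x_+]$. Outside this interval, using $\tau^2=R^{4-d-n}$, we obtain the following bounds.
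\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ll}
&$e_{u_1}\lessapprox$&$e_{u_2}\lessapprox$\\\hline
$i$-th left cell&$4^{-i}R^{1-n}$&$4^iR^{n-3}$\\
$i$-th right cell&$4^iR^{d-3}$&$4^{-i}R^{1-d}$\\
beyond the right mirror&$R^{1-n}/\tau$&$R^{1-d}/\tau$
\end{tabular}
\end{center}
Let $I=[x_*,2\tau/R]$ and $\Theta(x)=\int_{x_*}^xu_1^2w$. On $[x_-,2\tau/R]$ the integrals of $u_1^2w$ and $u_2^2w$ are $\lessapprox R^{-n}$ and $\lessapprox R^{-d}$, respectively. On the $i$-th left cell, $\Theta\lessapprox4^{-i}R^{-n}$. Since $R^{-(d+n)/2}=\tau R^{-2}$, it follows that
\begin{equation}\label{ints}
\Theta\lessapprox R^{-n}\text{ on }I,\qquad\int_I|u_1u_2|w\lessapprox\tau R^{-2},\qquad\int_I\Theta u_2^2w\lessapprox\tau^2R^{-4}.
\end{equation}

\emph{Step 3: complex energy.} Let $\epsilon=R^2\tau^{-1}(\log1/R)^{-C_1}$, with $C_1$ large, and $z=R^2+i\epsilon$. Let $f$ solve $Lf=zf$ with the same Cauchy data at $x_*$ as $u_1$. By variation of constants, $f=\alpha_1u_1+\alpha_2u_2$ and $f'=\alpha_1u_1'+\alpha_2u_2'$, where
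$$\alpha_1(x)=1+\frac{i\epsilon}\omega\int_{x_*}^xfu_2w,\qquad\alpha_2(x)=-\frac{i\epsilon}\omega\int_{x_*}^xfu_1w.$$
By \eqref{ints}, if $C_1$ is large, the Picard iteration for this Volterra system preserves the inequalities
$$|\alpha_1-1|\le1/4,\qquad|\alpha_2|\le2\epsilon\Theta/\omega\qquad\text{on }I.$$
So the solution satisfies them. In particular $|\alpha_2|\lessapprox R^{2-n}/\tau$. This has three consequences.
\begin{enumerate}
\item[(i)] On $[-\rho,-\rho/2]$ we have $u_1\simeq1$ and $|u_2|\lesssim R^{n-2}$. Hence $|f|\gtrsim1$ there.
\item[(ii)] On $[\tau/R,2\tau/R]$ the table gives $e_f\lessapprox R^{1-n}/\tau$. That is, $|f|+|f'|/R\lessapprox R^{-n/2}(R/\tau)^{d/2}$.
\item[(iii)] On the outermost left cell $e_f\lessapprox4^{-k_-}R^{1-n}$. That is, $|f|+|f'|/R\lessapprox(R/\tau)^d$.
\end{enumerate}

Now smooth $w$ in tiny neighbourhoods of its finitely many jumps, so that it becomes admissible. The coefficients $w$ and $1/w$ of the first order system for $(f,wf')$ change arbitrarily little in $L^1(I)$. Thus (i)--(iii) persist for the new solution $f$.

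\emph{Step 4: the test function.} Let $\phi\in C_c^\infty(I)$ rise from $0$ to $1$ on scale $1/R$ in the middle third of the outermost left half-cell, where $w$ is constant. Let it fall to $0$ on scale $\tau/R$ in $[\tau/R,2\tau/R]$. Put $v=\phi f$. By (i), $\norm v_{L^p(w)}\gtrsim R^{-n/p}$. Moreover,
$$(L-z)v=-2\phi'f'-\phi''f-(w'/w)\phi'f.$$
By (ii), on the right this is $\lessapprox R^2\tau^{-1}R^{-n/2}(R/\tau)^{d/2}$, on a set of measure $\lesssim(\tau/R)^d$. By (iii), on the left both the size and the measure of the support obey the same bounds. Hence
$$\frac{\norm{(L-z)v}_{L^p(w)}}{\norm v_{L^p(w)}}\lessapprox R^2\tau^{-1}\big(\tau^dR^{n-d}\big)^{-(1/2-1/p)}.$$
Since $\tau^dR^{n-d}=\tau^{2\be_*}$, this is \eqref{quasi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Start with $w=w_0$ and apply Lemma \ref{step} repeatedly with $R=R_1,R_2,\dots\to0$. Choose each $R_\nu$ so small that all earlier changes and test functions are supported in $\{|x|<c/R_\nu\}$. The limit weight is admissible, and \eqref{quasi} holds for it with every $\nu$.

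The multiplier $m(\la)=(\la^2-z)^{-1}$ satisfies
$$\norm m_{(\be)}\lesssim R^{-2}(R^2/\epsilon)^{1+\be}\lesssim_\be R^{-2}\tau^{1+\be}(\log1/R)^{C(1+\be)},$$
and $v=m(\sqrt L)(L-z)v$. If estimate (2) of Theorem \ref{A} holds for some $p>2$ and $\be$, then \eqref{quasi} and $\nu\to\infty$ give $\be\ge2\be_*(1/2-1/p)$. The case $p<2$ follows by duality. If estimate (1) holds with some $\be$, then by interpolation and duality estimate (2) holds with this $\be$ for all $p$. Letting $p\to\infty$ gives $\be\ge\be_*$.
\end{proof}

\section{Appendix -- on-diagonal estimates}

\begin{proof}[Proof of Lemma \ref{global}]
(a) Let $\phi$ be an even Schwartz function with $\supp\widehat\phi\subset[-1,1]$ and $\phi\ge1/2$ on $[-1,1]$. If $y\in Y_j$ and $R\ge1$, then $V(y,1)=V_j(y,1)$. By \eqref{local}, \eqref{diag} and \eqref{D},
$$\sigma_y([0,R])\le4\int|\phi(\la/R)|^2d\sigma_y^j(\la)\lesssim V_j(y,1/R)^{-1}\lesssim R^d/V(y,1).$$
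Also $\inf_yV(y,1)>0$, by \eqref{V} and compactness. If the ball $B(y,R)$ misses $K$, the volume bound is \eqref{D}. Otherwise the ball lies within distance $2R$ of $K$, so $V(y,R)\lesssim R^d\lesssim R^dV(y,1)$.

(b) Let $Y\subset M_1$ be bounded. Since $\sigma^1_y([0,R])\lesssim R^n$ for $R\le1$ and $n>2$, the operator $\one_YL_1^{-1/2}\one_{(0,1]}(\sqrt{L_1})$ is Hilbert--Schmidt. Hence $\norm g_{L^2(Y)}\le C_Y\norm{\nabla g}_2$ for $g\in C_c^\infty(M_1)$.

Let $f\in C_c^\infty(M)$, and let $\bar f$ be its mean over $U$. The function $g=\bar f+\chi_1(f-\bar f)$ belongs to $C_c^\infty(M_1)$ and equals $\bar f$ on a fixed open set. The Poincar\'e inequality on $U$ gives $\norm{\nabla g}_2\lesssim\norm{\nabla f}_2$. Thus $|\bar f|\lesssim\norm{\nabla f}_2$. Now (b) follows from the Poincar\'e inequality and density.

(c) Let $s\ge1$ and $j\ge1$. Writing $g=(1-e^{-sL_j})g+e^{-sL_j}g$ and using \eqref{G} and \eqref{V}, we get
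$$\norm g_2\lesssim s^{1/2}\norm{\nabla g}_2+s^{-n/4}\norm g_1\qquad\text{on }M_j.$$
Apply this to $g=\chi_jf$, and use (b) for $\chi_0f$ and $f\nabla\chi_j$. We obtain the same inequality on $M$, for $f\in H^1\cap L^1$.

Let $\Phi(t)=\|e^{-tL}\|_{1\to2}$. By (a), $\Phi$ is bounded on $[1/4,\infty)$. Since $\|\nabla e^{-tL}\|_{1\to2}\le t^{-1/2}\Phi(t/2)$, we have
$$\Phi(t)\le C(s/t)^{1/2}\Phi(t/2)+Cs^{-n/4}.$$
Take $s=\varepsilon t$ with $\varepsilon$ small and fixed. Then $\Psi(t)=t^{n/4}\Phi(t)$ satisfies $\Psi(t)\le\frac12\Psi(t/2)+C'$ for $t\ge1/\varepsilon$. Hence $\Psi$ is bounded on $[1/4,\infty)$.
\end{proof}

\end{document}
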